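# Convergence of Postnikov towers does not imply Postnikov completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a countable noetherian spectral space $X$ such that every sheaf of spaces on $X$ is the limit of its Postnikov tower, but the ∞-topos $\mathrm{Sh}(X)$ is not Postnikov complete. This settles a question recorded by Haine, and separates the two notions of left completeness in use for derived categories. We then show that the failure can be purely unstable: there is such an $X$ for which Postnikov completion becomes an equivalence with arbitrary stable coefficients. In the other direction, we prove that for locally compact Hausdorff spaces and for metrizable spaces, convergence and completeness are both equivalent to local finite-dimensionality. It follows that sheaves of spaces descend along all surjections of compact Hausdorff spaces onto $K$ if and only if $K$ is finite-dimensional.

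**Contents.** 0. Introduction · 1. Background · 2. The noetherian space of a tower · 3. The counterexamples · 4. Postnikov completeness and dimension

## 0 Introduction

The main goal of this paper is to compare two ways of asking that an ∞-topos $\mathcal X$ be determined by its truncated objects. Let $\mathcal X^{\mathrm{post}}=\lim_n\mathcal X_{\le n}$ be the Postnikov completion of $\mathcal X$. There is an adjunction
$$t^*\colon \mathcal X\rightleftarrows \mathcal X^{\mathrm{post}}\colon t_*,$$
where $t^*$ takes an object to its Postnikov tower and $t_*$ takes a tower to its limit. We say that *Postnikov towers converge* in $\mathcal X$ if $F\simeq\lim_n\tau_{\le n}F$ for all $F$, that is, if $t^*$ is fully faithful. We say that $\mathcal X$ is *Postnikov complete* if $t^*$ is an equivalence. (In [HTT] the first phrase is used for the second notion.)

Convergence lets one study a given sheaf by obstruction theory. Completeness lets one construct sheaves from truncated data. In his work on descent for sheaves on compact Hausdorff spaces, Haine records the following as open [10, Warning 1.23].

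**0.1 Question.** If Postnikov towers converge in an ∞-topos $\mathcal X$, is $\mathcal X$ Postnikov complete?

The usual criteria [HTT, Proposition 7.2.1.10; 2; 4; 14] establish completeness, while the usual counterexamples [10, §2.3; 15] already violate convergence. We show that the answer is *no*, even for sheaves on a noetherian space. We also show that it is *yes* for sheaves on locally compact Hausdorff or metrizable spaces.

### 0.1 Convergence without completeness

Let $X$ consist of the finite words in the alphabet $\{-,0,+\}$, together with one further point $\eta$. Write $w\le w'$ if $w'$ can be obtained from $w$ by changing some letters to $0$ and then appending letters, and let $\eta$ be the largest element. The closed subsets of $X$ are $X$ itself and the finite downward closed subsets.

**0.2 Theorem (Theorem 3.1).** *The space $X$ is countable, noetherian, and spectral. Moreover:*

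1. *Every open subset of $X$ has finite homotopy dimension, and Postnikov towers converge in $\mathrm{Sh}(X)$.*
2. *The ∞-topos $\mathrm{Sh}(X)$ is not Postnikov complete.*
3. *For every nonzero ring $R$, the functor from the derived ∞-category $\mathrm D(X;R)$ to its left completion $\widehat{\mathrm D}(X;R)$ is fully faithful but not essentially surjective.*

**0.3 Remark.** Lurie proves that an ∞-topos generated by objects of *uniformly bounded* homotopy dimension is Postnikov complete. Theorem 0.2 shows that the uniformity is necessary. It also shows that $\mathrm D(X;R)$ is left complete in the sense of Neeman [15], but not in the sense of [HA, §1.2.1]. By Hochster's theorem [12], $X$ underlies an affine scheme, so all of this occurs for a Zariski topos.

### 0.2 Postnikov completeness is not a stable property

Bhatt and Scholze proved that the derived category of a replete topos is left complete [3, Proposition 3.3.3]. Mondal and Reinecke later proved, by a nonabelian argument, that hypersheaves on a replete topos are Postnikov complete [14]. One might hope that the second kind of statement always follows from the first. It does not, even if one assumes convergence and allows all stable coefficients.

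**0.4 Theorem (Theorems 3.7 and 3.8).** *There are countable noetherian spectral spaces $X'$ and $X''$ such that Postnikov towers converge in $\mathrm{Sh}(X')$ and in $\mathrm{Sh}(X'')$, and:*

1. *The functor $t^*\colon\mathrm{Sh}(X')\to\mathrm{Sh}^{\mathrm{post}}(X')$ is not an equivalence, but becomes one after tensoring with any stable presentable ∞-category.*
2. *For every ring $R$ we have $\mathrm D(X'';R)\simeq\widehat{\mathrm D}(X'';R)$, but $t^*$ is not an equivalence for sheaves of modules over connective complex K-theory on $X''$.*

All three examples come from one construction. To a tower of finite posets with limit $P_\infty$ we attach a noetherian space $X$, and we compute $\mathrm{Sh}(X)$ and $\mathrm{Sh}^{\mathrm{post}}(X)$ explicitly (Theorem 2.8). Postnikov towers always converge on $X$. Completeness holds exactly when $P_\infty$ carries no nontrivial sheaf with contractible stalks.

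For Theorem 0.2, the sheaf on $P_\infty$ is a combinatorial version of Lurie's Borel–Moore sheaf on the Hilbert cube [HTT, Counterexample 6.5.4.8]. For Theorem 0.4, we adapt to finite posets the method of Edwards–Walsh [17], Dranishnikov [5], and Dydak–Walsh [7] for building infinite-dimensional compacta of finite cohomological dimension. The use of K-theory for this purpose is due to Dranishnikov, and the use of the Sullivan conjecture to Dydak and Walsh. Compare also Wieland's example [HTT, Warning 7.2.2.31].

### 0.3 Postnikov completeness and dimension

For locally compact Hausdorff spaces, none of these phenomena can occur.

**0.5 Theorem (Theorems 4.4 and 4.5).** *Let $X$ be locally compact Hausdorff or metrizable.*

1. *For $\mathrm{Sh}(X)$, convergence of Postnikov towers and Postnikov completeness are both equivalent to $X$ being locally of finite covering dimension.*
2. *For $\mathrm{Sh}^{\mathrm{hyp}}(X)$, both are equivalent to $X$ being locally of finite cohomological dimension.*

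That finite dimension suffices is known [HTT, §7.2; 4, §2]. The converses generalize the example $\prod_{m\ge1}S^m$, which Haine credits to Hoyois and Lurie [10, §2.3].

Haine proves that Postnikov complete sheaves satisfy proper descent and embed into condensed objects, and shows by example that the completion is needed. We determine exactly when it is needed. Write $\mathbf{Comp}$ for the site of compact Hausdorff spaces.

**0.6 Corollary (Corollaries 4.6 and 4.7).** *The following are equivalent for a compact Hausdorff space $K$.*

1. *The space $K$ has finite covering dimension.*
2. *The functor $\mathrm{Sh}(-)$ satisfies descent for every surjection onto $K$ in $\mathbf{Comp}$.*
3. *The comparison functor $\mathrm{Sh}(K)\to\mathrm{Sh}^{\mathrm{hyp}}(\mathbf{Comp})_{/K}$ is fully faithful.*

### 0.4 Linear overview

Section 1 collects standard facts about cohomological dimension and about limits of finite posets. Section 2 constructs the noetherian space of a tower and computes its Postnikov completion. Section 3 deduces Theorems 0.2 and 0.4. Section 4, which depends only on §1, proves Theorem 0.5 and Corollary 0.6.

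## 1 Background

In §1.1 we fix conventions. In §1.2 we recall what a bound on cohomological dimension says about Postnikov towers. In §1.3 we describe sheaves on a limit of finite posets.

### 1.1 Conventions

**1.1 Notation.** For a topological space $X$, we write $\mathrm{Sh}(X)$ for the ∞-topos of sheaves with values in the ∞-category $\mathbf{Spc}$ of spaces. Its hypercompletion and Postnikov completion are $\mathrm{Sh}^{\mathrm{hyp}}(X)$ and $\mathrm{Sh}^{\mathrm{post}}(X)$. Indexing is homological. An object is *$n$-connective* if its $(n-1)$-truncation is terminal.

A map in $\mathrm{Sh}(X)$ is an equivalence on stalks if and only if all of its truncations are equivalences [HA, Lemma A.3.9]. Such a map between hypercomplete sheaves is an equivalence. Limits of truncated sheaves are hypercomplete, so convergence of Postnikov towers implies hypercompleteness.

**1.2 Recollection (coefficients).** Let $\mathcal E$ be a compactly generated ∞-category and $\mathcal X$ an ∞-topos. Then $\mathcal X\otimes\mathcal E$ is the ∞-category of left exact functors $(\mathcal E^\omega)^{\mathrm{op}}\to\mathcal X$, and left exact left adjoints act by postcomposition [11, §2]. In particular, a fully faithful left exact left adjoint remains fully faithful after tensoring with $\mathcal E$.

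For a connective $\mathrm E_1$-ring $R$, put $\mathrm{Sh}(X;R)=\mathrm{Sh}(X)\otimes\mathrm{LMod}(R)$, and similarly for $\mathrm{Sh}^{\mathrm{hyp}}$ and $\mathrm{Sh}^{\mathrm{post}}$. If $R$ is an ordinary ring, then $\mathrm{Sh}^{\mathrm{hyp}}(X;R)\simeq\mathrm D(X;R)$ and $\mathrm{Sh}^{\mathrm{post}}(X;R)\simeq\widehat{\mathrm D}(X;R)$ [SAG, §2.1.2; 10, Example 0.4].

### 1.2 Bounded cohomological dimension

Write $\operatorname{cd}(U)\le d$ if $\mathrm H^i(U;A)=0$ for all $i>d$ and all abelian sheaves $A$ on $U$. The next two results are well known; compare [4, §2].

**1.3 Lemma.** *Suppose that $\operatorname{cd}(U)\le d$, where $d\ge2$, and let $V=(V_n)$ be an object of $\mathrm{Sh}^{\mathrm{post}}(U)$. For $n\ge d-1$, the map $(t_*V)(U)\to V_n(U)$ has $(n+1-d)$-connective fibers.*

*Proof.* Let $m\ge d$. The fiber of $V_m\to V_{m-1}$ over a global section is an $m$-gerbe. It is banded by an abelian sheaf $A$ and classified by an element of $\mathrm H^{m+1}(U;A)=0$ [HTT, §7.2.2]. Hence it is equivalent to $\mathrm K(A,m)$, whose space of sections has homotopy groups $\pi_i=\mathrm H^{m-i}(U;A)$. Thus $V_m(U)\to V_{m-1}(U)$ has $(m-d)$-connective fibers. These connectivities tend to infinity, so the claim follows on passing to the limit. ∎

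**1.4 Corollary.** *Suppose that each point of $X$ has a fundamental system of open neighborhoods whose cohomological dimensions are bounded. Then $F\to\lim_n\tau_{\le n}F$ is an equivalence on stalks for every $F\in\mathrm{Sh}(X)$, and $\mathrm{Sh}^{\mathrm{hyp}}(X)$ is Postnikov complete.*

*Proof.* Let $V\in\mathrm{Sh}^{\mathrm{post}}(X)$ and $x\in X$. By Lemma 1.3, the connectivity of $(t_*V)_x\to(V_n)_x$ tends to infinity with $n$. Hence the counit $t^*t_*V\to V$ is an equivalence. By the triangle identity, the unit $F\to t_*t^*F$ is an equivalence on all truncations, hence on stalks. If $F$ is hypercomplete, the unit is therefore an equivalence. ∎

### 1.3 Limits of finite posets

**1.5 Recollection.** Give a finite poset $P$ the topology whose opens are the upward closed subsets. Taking stalks identifies $\mathrm{Sh}(P)$ with $\mathrm{Fun}(P,\mathbf{Spc})$. The sections of $F$ over an open $U$ are $\lim_UF$, and pullback of sheaves is precomposition.

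Let $P_\bullet$ be a tower of finite posets. Write $\rho_n\colon P_m\to P_n$ for the transition maps, and $q_n\colon P_\infty\to P_n$ for the projections from the limit in topological spaces. The space $P_\infty$ is spectral, and its lattice of quasicompact opens is the colimit of the lattices of opens of the $P_n$.

A sheaf on $P_\infty$ is the same as a presheaf on this lattice that takes $\varnothing$ to a point and Mayer–Vietoris squares to pullbacks [HTT, Theorem 7.3.5.2]. Consequently, sections over quasicompact opens commute with filtered colimits. Also, $G\mapsto(q_{n*}G)_n$ identifies $\mathrm{Sh}(P_\infty)$ with the limit of the $\mathrm{Sh}(P_n)$ along pushforward. These facts, and the next lemma, hold equally for sheaves of $R$-modules.

**1.6 Lemma.**

1. *Suppose given, for all large $n$, sheaves $H_n$ on $P_n$ and maps $\rho_n^*H_n\to H_{n+1}$. Let $U\subset P_k$ be open, with preimages $U_n\subset P_n$. Then*
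$$\big(\operatorname{colim}_nq_n^*H_n\big)(q_k^{-1}U)\simeq\operatorname{colim}_nH_n(U_n).$$
2. *For every sheaf $G$ on $P_\infty$, the map $\operatorname{colim}_nq_n^*q_{n*}G\to G$ is an equivalence.*

*Proof.* Left Kan extend each $H_n$ to a presheaf on the quasicompact opens of $P_\infty$, and let $H'$ be the colimit of these presheaves. Its sheafification is $\operatorname{colim}_nq_n^*H_n$. The space $H'(q_k^{-1}U)$ is the colimit of the $H_n(V)$ over pairs $(n,V)$ with $q_k^{-1}U\subset q_n^{-1}V$. Any such inclusion holds at a finite stage, so the pairs $(n,U_n)$ are cofinal. Thus $H'$ is given by the right-hand side of (1). Since filtered colimits are left exact, $H'$ is already a sheaf. This proves (1), and (2) is the case $H_n=q_{n*}G$. ∎

## 2 The noetherian space of a tower

Fix a tower $P_\bullet$ of nonempty finite posets. In §2.1 we attach a noetherian space $X$ to it. In §2.2 we show that a sheaf on $X$ is determined by its diagram of stalks. In §2.3 we decide which diagrams come from sheaves and which come from the Postnikov completion.

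### 2.1 The construction

**2.1 Construction.** Let
$$X=X(P_\bullet)=\{\eta\}\sqcup\coprod_{n\ge0}P_n .$$
Define the *level* by $\ell(p)=n$ for $p\in P_n$, and $\ell(\eta)=\infty$. Order $X$ so that $\eta$ is the largest element and, for elements of finite level,
$$p\le p'\iff \ell(p)\le\ell(p')\ \text{ and }\ p\le\rho_{\ell(p)}(p')\text{ in }P_{\ell(p)}.$$
The open subsets of $X$ are $\varnothing$ and the *cofinite* upward closed subsets. We use the notation
$${\uparrow}p=\{x: x\ge p\},\qquad O_m=\{x:\ell(x)\ge m\},\qquad X_m=\{\eta\}\cup P_0\cup\dots\cup P_m .$$

**2.2 Observation.** The space $X$ is countable. Its proper closed subsets are finite, so it is noetherian. The sets $O_m$ form a neighborhood basis of $\eta$, and the sets ${\uparrow}p\cup O_m$ form a neighborhood basis of $p$.

Let $r_m\colon X\to X_m$ be the order-preserving retraction that sends $O_{m+1}$ to $\eta$. The preimages of the nonempty opens of $X_m$ are exactly the opens of $X$ containing $O_{m+1}$. The maps $r_m$ therefore give a homeomorphism $X\cong\lim_mX_m$. So $X$ is spectral, and §1.3 applies to it.

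There is a second way of retracting the poset $X$ onto $X_m$, and it computes limits.

**2.3 Lemma.** *Let $W\subset X$ be upward closed. Suppose that $\rho_m(x)\in W$ for every $x\in W$ with $m\le\ell(x)<\infty$. Then the inclusions*
$$W\cap X_m\subset W\qquad\text{and}\qquad (W\cap X_m)\smallsetminus\{\eta\}\subset W\smallsetminus\{\eta\}$$
*have right adjoints. Hence restricting a diagram along either inclusion does not change its limit.*

*Proof.* Define the right adjoint to be the identity on $W\cap X_m$ and $\rho_m$ elsewhere. For $y\in X_m$ and $m<\ell(x)<\infty$, we have $y\le x$ if and only if $y\le\rho_m(x)$. This is the required adjunction. The last claim holds because left adjoints are limit-cofinal. ∎

In particular, the lemma applies to any open set containing $O_m$.

### 2.2 Full faithfulness of the stalk functor

**2.4 Notation.** Write $\mathrm{Fun}(X,\mathbf{Spc})$ for the ∞-topos of functors on the *poset* $X$. An upward closed subset $W$ determines a subterminal object $1_W$, and $\mathrm{Map}(1_W,F)\simeq\lim_WF$. The assignment $U\mapsto1_U$ preserves unions and finite intersections, so it extends to a geometric morphism
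$$s^*\colon\mathrm{Sh}(X)\rightleftarrows\mathrm{Fun}(X,\mathbf{Spc})\colon s_* .$$
Here $(s^*F)(x)$ is the stalk $F_x$, and $(s_*F)(U)=\lim_UF$.

**2.5 Proposition.** *The functor $s^*$ is fully faithful.*

*Proof.* We must show that $F(U)\to\lim_Us^*F$ is an equivalence for each sheaf $F$ and nonempty open $U$. The source commutes with filtered colimits in $F$ because $U$ is quasicompact. So does the target, since it is a finite limit by Lemma 2.3. By Lemma 1.6(2), we may therefore assume that $F=r_n^*H$ for a functor $H$ on $X_n$. Then $s^*F=H\circ r_n$.

Choose $m\ge n$ with $O_m\subset U$. By Lemma 1.6(1), the map in question is
$$\operatorname{colim}_{k\ge m}\ \lim_{U\cap X_k}(H\circ r_n)\longrightarrow\lim_U(H\circ r_n),$$
whose $k$-th component is pullback along $r_k\colon U\to U\cap X_k$. Since $r_k$ is a retraction, this component is a right inverse to restriction from $U$ to $U\cap X_k$. That restriction is an equivalence by Lemma 2.3. Hence every component is an equivalence. ∎

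**2.6 Corollary.** *Every open subset of $X$ has finite homotopy dimension.*

*Proof.* Suppose that $O_m\subset U$, and let $d$ be the dimension of the nerve of $U\cap X_m$. Then $F(U)\simeq\lim_{x\in U\cap X_m}F_x$. If the stalks of $F$ on $U$ are $d$-connective, this limit is nonempty by obstruction theory. ∎

### 2.3 The Postnikov completion

A functor on $X$ has a limiting value as the level tends to infinity, which is a sheaf on $P_\infty$. We compare it with the value at $\eta$.

**2.7 Construction.** Define $b^*\colon\mathrm{Fun}(X,\mathbf{Spc})\to\mathrm{Sh}(P_\infty)$ by
$$b^*F=\operatorname{colim}_nq_n^*(F|_{P_n}),$$
with transition maps induced by the relations $\rho_n(p)\le p$ for $p\in P_{n+1}$. The relations $p\le\eta$ give a natural map to a constant sheaf,
$$\beta_F\colon b^*F\to\underline{F(\eta)} .$$
As functors of $F$, the source and target of $\beta_F$ preserve colimits and finite limits, hence also truncations.

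Let $\mathcal C\subset\mathrm{Fun}(X,\mathbf{Spc})$ be the full subcategory of those $F$ for which $\beta_F$ is an equivalence. Let $\widehat{\mathcal C}\supset\mathcal C$ be the full subcategory of those $F$ for which $\beta_F$ is an equivalence on stalks.

**2.8 Theorem.** *The functor $s^*$ induces equivalences*
$$\mathrm{Sh}(X)\simeq\mathcal C\qquad\text{and}\qquad\mathrm{Sh}^{\mathrm{post}}(X)\simeq\widehat{\mathcal C},$$
*under which $t^*$ is the inclusion. In particular, Postnikov towers converge in $\mathrm{Sh}(X)$.*

*Proof.* The subcategory $\mathcal C$ is closed under colimits and finite limits, and so contains the constant functors. If $U$ is a nonempty open, then $1_U$ is terminal at $\eta$ and on $P_n$ for all large $n$. Hence $1_U\in\mathcal C$, and so $s^*$ lands in $\mathcal C$. By Proposition 2.5, the first equivalence follows once we show that the counit $s^*s_*F\to F$ is an equivalence for $F\in\mathcal C$.

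Let $W$ be either $X$ or ${\uparrow}p$, where $p$ has finite level. We claim that evaluation at $\eta$ is an equivalence
$$\operatorname{colim}_m\ \lim_{W\cap O_m}F\xrightarrow{\ \sim\ }F(\eta).\tag{$*$}$$
There is a canonical map from $F$ to the constant functor at $F(\eta)$. Let $F_a$ be its fiber over a point $a\in F(\eta)$. The poset $W\cap O_m$ has a largest element, so it is weakly contractible. Hence the fiber of $(*)$ over $a$ is $\operatorname{colim}_m\lim_{W\cap O_m}F_a$.

Since $F_a(\eta)$ is contractible, the restriction of $F_a$ to $W\cap O_m$ is right Kan extended from the complement of $\eta$. For large $m$, Lemma 2.3 thus gives
$$\lim_{W\cap O_m}F_a\simeq\lim_{(W\cap O_m)\smallsetminus\{\eta\}}F_a\simeq\lim_{W\cap P_m}F_a .$$
Under these equivalences, the transition map from $m$ to $m+1$ is pullback along $\rho_m$ followed by $F_a\circ\rho_m\to F_a$. Moreover, $W\cap P_{m+1}$ is the preimage of $W\cap P_m$. By Lemma 1.6(1), the colimit over $m$ is therefore the space of sections of $b^*F_a$ over a quasicompact open of $P_\infty$. Since $F_a\in\mathcal C$ and $F_a(\eta)\simeq *$, the sheaf $b^*F_a$ is terminal. This proves $(*)$.

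For $W=X$, statement $(*)$ says that the counit is an equivalence at $\eta$. At a point $p$ of finite level, we have
$$(s_*F)_p\simeq\operatorname{colim}_m\lim_{{\uparrow}p\,\cup\, O_m}F\simeq\operatorname{colim}_m\Big(F(p)\times_{\lim_{{\uparrow}p\cap O_m}F}\lim_{O_m}F\Big).$$
By $(*)$, the right-hand side is $F(p)\times_{F(\eta)}F(\eta)$, and the counit is the projection to $F(p)$. This proves that $\mathrm{Sh}(X)\simeq\mathcal C$.

The ∞-topos $\mathrm{Fun}(X,\mathbf{Spc})$ is Postnikov complete, since its limits and truncations are computed pointwise. Take the limit of the fully faithful functors $\mathrm{Sh}(X)_{\le n}\to\mathrm{Fun}(X,\mathbf{Spc})_{\le n}$. This identifies $\mathrm{Sh}^{\mathrm{post}}(X)$ with the full subcategory of those $F$ all of whose truncations lie in $\mathcal C$. As $\beta_{\tau_{\le n}F}\simeq\tau_{\le n}\beta_F$, this subcategory is $\widehat{\mathcal C}$. ∎

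**2.9 Observation.** For $p$ of finite level, let $B_p=\{z\in P_\infty: p\le q_{\ell(p)}(z)\}$, and let $B_\eta=\varnothing$. The functor $b^*$ takes the functor corepresented by $x$ to the open set $B_x$. Hence its right adjoint is given by
$$(b_*G)(x)=G(B_x).$$
We have $(b_*G)(\eta)\simeq *$ and $(b_*G)|_{P_n}\simeq q_{n*}G$. By Lemma 1.6(2), it follows that $\beta_{b_*G}$ is the map $G\to *$.

**2.10 Corollary.** *Let $X=X(P_\bullet)$, and let $R$ be a connective $\mathrm E_1$-ring.*

1. *The ∞-topos $\mathrm{Sh}(X)$ is Postnikov complete if and only if every sheaf of spaces on $P_\infty$ with contractible stalks is terminal.*
2. *The functor $\mathrm{Sh}(X;R)\to\mathrm{Sh}^{\mathrm{post}}(X;R)$ is fully faithful. It is an equivalence if and only if every sheaf of $R$-modules on $P_\infty$ with zero stalks is zero.*

*Proof.* (1) If $G$ has contractible stalks and is not terminal, then $b_*G$ lies in $\widehat{\mathcal C}$ but not in $\mathcal C$. Conversely, suppose that there is no such $G$, and let $F\in\widehat{\mathcal C}$. The fiber of $\beta_F$ over each point of $F(\eta)$ has contractible stalks, so it is terminal. These points cover the constant sheaf $\underline{F(\eta)}$, so $\beta_F$ is an equivalence.

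(2) By Recollection 1.2 and Theorem 2.8, both ∞-categories are full subcategories of $\mathrm{Fun}(X,\mathrm{LMod}(R))$. They consist of those $F$ for which $\mathrm{Map}(M,F(-))$ lies in $\mathcal C$, respectively $\widehat{\mathcal C}$, for every compact module $M$. Define $b^*$, $b_*$, and $\beta$ for modules by the same formulas as before. The functors $\mathrm{Map}(M,-)$ are jointly conservative, and they commute with pullback of sheaves and with filtered colimits. So the two conditions say that the fiber of $\beta_F$ is zero, respectively has zero stalks. Every sheaf of modules $G$ on $P_\infty$ occurs as such a fiber, by taking $F=b_*G$. ∎

## 3 The counterexamples

We now apply Corollary 2.10 to three towers. The first, in §3.1, is explicit. The other two are produced by an inductive procedure, which we set up in §3.2 and apply in §§3.3 and 3.4.

### 3.1 The space of words

Let $I$ be the poset $\{-<0>+\}$. Let $I^\bullet$ be the tower of its powers, with transition maps forgetting the last coordinate. Then $X(I^\bullet)$ is the space of words described in the introduction.

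**3.1 Theorem.** *Let $X=X(I^\bullet)$. Every open subset of $X$ has finite homotopy dimension, and Postnikov towers converge in $\mathrm{Sh}(X)$. However, $\mathrm{Sh}(X)$ is not Postnikov complete. For every nonzero connective $\mathrm E_1$-ring $R$, the functor $\mathrm{Sh}(X;R)\to\mathrm{Sh}^{\mathrm{post}}(X;R)$ is fully faithful but not essentially surjective.*

*Proof.* The positive statements follow from Corollary 2.6, Theorem 2.8, and Corollary 2.10.

Let $G_n\colon I^n\to\mathrm{LMod}(R)$ be the extension by zero of $\Sigma^nR$ from the open point $0^n$. For $w\in I^n$, we have
$$(\rho_{n*}G_{n+1})(w)\simeq\lim_{\{w\}\times I}G_{n+1}\simeq 0\times_{G_{n+1}(w0)}0\simeq\Sigma^{-1}G_{n+1}(w0).$$
Thus $\rho_{n*}G_{n+1}$ vanishes away from $0^n$ and has value $\Sigma^nR$ there, so it is equivalent to $G_n$. By Recollection 1.5, there is a sheaf $G$ on $I^\infty$ with $q_{n*}G\simeq G_n$ for all $n$.

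The global sections of $G$ are $G_0=R\ne0$. Its stalk at $z$ is $\operatorname{colim}_nG_n(q_nz)$, which vanishes because the $n$-th term is $n$-connective. For $R=\mathbf Z$, the sheaf of spaces $\Omega^\infty G$ has contractible stalks and global sections $\mathbf Z$. Now apply Corollary 2.10. ∎

Since $\mathrm{Sh}(X)$ is hypercomplete, $\mathrm{Sh}(X;R)\simeq\mathrm D(X;R)$ for an ordinary ring $R$. This proves Theorem 0.2.

**3.2 Remark (an unrealizable tower).** Take $R=\mathbf Z$ and $F=b_*\Omega^\infty G$. The functor $F$ has value $\mathrm K(\mathbf Z,n)$ at the word $0^n$, and is contractible at all other points. Each $\tau_{\le n}F$ is a sheaf on $X$ with finitely many noncontractible stalks, and these sheaves form an object of $\mathrm{Sh}^{\mathrm{post}}(X)$.

Their limit in $\mathrm{Sh}(X)$ is $s_*F$. On a nonempty open $U$, it has value
$$\mathrm{Map}(b^*1_U,\Omega^\infty G)\simeq(\Omega^\infty G)(I^\infty)\simeq\mathbf Z .$$
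So the tower has nonzero homotopy sheaves in every degree, while its limit is the constant sheaf of sets $\mathbf Z$.

### 3.2 Killing cohomology while keeping a map essential

Throughout this subsection, $Y$ is a simply connected space with finite homotopy groups. We write $|P|$ for the realization of the nerve $\mathrm NP$ of a poset $P$.

**3.3 Definition.** A space $T$ is *$Y$-acyclic* if $Y\to\mathrm{Map}(T,Y)$ is an equivalence. A map to $Y$ is *essential* if it is not homotopic to a constant map.

The following is our substitute for an Edwards–Walsh resolution.

**3.4 Lemma.** *Let $P$ be a finite poset and $\psi\colon|P|\to Y$ an essential map. Let $U\subset P$ be open, and let $\mathcal G\colon U\to\mathbf{Spc}$ be a functor with $Y$-acyclic values. Then there is a map of finite posets $f\colon P'\to P$ such that $\psi\circ|f|$ is essential and $f^*\mathcal G$ has a section over $f^{-1}U$.*

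*Proof.* Let $E\to\mathrm NU$ be a left fibration classified by $\mathcal G$. Since $U$ is upward closed, collapsing $P\smallsetminus U$ to the cone point defines a map $\mathrm NP\to(\mathrm NU)^{\triangleleft}$. Form the pullback of simplicial sets
$$\overline E=\mathrm NP\times_{(\mathrm NU)^\triangleleft}E^\triangleleft .$$
Its restriction to $\mathrm NU$ is $E$.

Consider the pullback $\overline E_\sigma$ of $\overline E$ along a simplex $\sigma\colon\Delta^k\to\mathrm NP$. If $\sigma$ lies in $U$, then $\overline E_\sigma$ has the homotopy type of $\operatorname{colim}(\mathcal G\circ\sigma)\simeq\mathcal G(\sigma(k))$ [HTT, Corollary 3.3.4.6]. Otherwise, write $\Delta^k=\Delta^i\star\Delta^j$, where $\Delta^i$ is the nonempty face spanned by the vertices sent outside $U$, and $\Delta^j$ may be empty. Then
$$\overline E_\sigma\cong\Delta^i\star(\Delta^j\times_{\mathrm NU}E)$$
is weakly contractible.

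In both cases, $\overline E_\sigma\to\Delta^k$ induces an equivalence on $\mathrm{Map}(-,Y)$. By induction over skeleta, so does $\overline E\to\mathrm NP$. Hence $\psi$ is essential on $\overline E$. There are no nontrivial phantom maps into a space with finite homotopy groups [16, §3]. So $\psi$ is essential on a finite simplicial subset $T\subset\overline E$.

Choose a finite ordered simplicial complex $L$ and a weak equivalence $L\to\mathrm{Ex}^\infty T$. This map factors through $\mathrm{Ex}^kT$ for some $k\ge1$, and so yields a weak equivalence $\mathrm{Sd}^kL\to T$. The subdivision $\mathrm{Sd}^kL$ is the nerve of a finite poset $P'$. Let $f$ be given by the composite $\mathrm NP'\to\overline E\to\mathrm NP$. Then $\psi\circ|f|$ is essential. The restriction $\mathrm N(f^{-1}U)\to E$ is the required section. ∎

On a finite poset, it suffices to kill a single class on each open set.

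**3.5 Lemma.** *Let $R$ be a connective $\mathrm E_1$-ring and $U$ a finite poset. Write $R_U\in\mathrm{Fun}(U,\mathrm{LMod}(R))$ for the constant functor. There is a map $e_U\colon R_U\to C_U$ such that:*

1. *The values of $C_U$ are compact and $4$-connective.*
2. *Every map from $R_U$ to a functor with $4$-connective values factors through $e_U$.*

*Proof.* Let $R_p$ corepresent evaluation at $p\in U$. Its values are $R$ or $0$. Put $C_0=R_U$, and suppose that $C_i$ has compact $i$-connective values. Then each $\pi_iC_i(p)$ is finitely generated over $\pi_0R$. Choose a map to $C_i$ from a finite sum of objects $\Sigma^iR_p$ that is pointwise surjective on $\pi_i$. Its cofiber $C_{i+1}$ has compact $(i+1)$-connective values.

If $H$ has $4$-connective values and $i\le3$, then every map $\Sigma^iR_p\to H$ is null. So every map $C_i\to H$ extends to $C_{i+1}$. Take $C_U=C_4$. ∎

**3.6 Proposition.** *Let $R$ be a connective $\mathrm E_1$-ring such that $\Omega^\infty M$ is $Y$-acyclic for every compact $3$-connective $R$-module $M$. Let $\varphi\colon S^4\to Y$ be essential. Then there is a tower $P_\bullet$ of nonempty finite posets with $|P_0|\cong S^4$ such that:*

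1. *Each composite $|P_n|\to|P_0|\xrightarrow{\varphi}Y$ is essential.*
2. *If $G$ is a sheaf of $R$-modules on $P_\infty$ with $4$-connective stalks, then $\pi_0(G(V))=0$ for every quasicompact open $V$.*
3. *Every sheaf of $R$-modules on $P_\infty$ with zero stalks is zero.*

*Proof.* Let $P_0$ be the face poset of $\partial\Delta^5$. Suppose that $P_n$ has been constructed. For an open $U\subset P_n$, regard $e_U$ as a section of $\Omega^\infty C_U$. Let $\mathcal G_U\colon U\to\mathbf{Spc}$ be the functor of paths from $e_U$ to the zero section. Each $\Omega^\infty C_U(p)$ is connected, so
$$\mathcal G_U(p)\simeq\Omega^\infty\Sigma^{-1}C_U(p),$$
which is $Y$-acyclic by hypothesis.

Apply Lemma 3.4 successively to the pullbacks of the finitely many functors $\mathcal G_U$. We obtain $\rho_n\colon P_{n+1}\to P_n$ such that (1) holds for $P_{n+1}$, and $\rho_n^*e_U$ is null for every open $U\subset P_n$. By (1), the poset $P_{n+1}$ is nonempty.

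For (2), put $G_n=q_{n*}G$, so that $G\simeq\operatorname{colim}_nq_n^*G_n$. The sheaf $\operatorname{colim}_nq_n^*\tau_{\le3}G_n$ is truncated, and its stalks are $\tau_{\le3}G_z=0$. Hence it vanishes, and $G\simeq\operatorname{colim}_nq_n^*\tau_{\ge4}G_n$. Write $V=q_k^{-1}U$. By Lemma 1.6(1),
$$\pi_0(G(V))\cong\operatorname{colim}_n\pi_0\mathrm{Map}\big(R_{U_n},\,\tau_{\ge4}G_n|_{U_n}\big).$$
By Lemma 3.5, each element of the $n$-th group factors through $e_{U_n}$. It therefore maps to zero in the next group. This proves (2).

For (3), apply (2) to all shifts of the sheaf. ∎

Suppose that $R$ is $\mathbf Z$ or the sphere spectrum. Then (2) applies to $\Sigma^iA$ for every abelian sheaf $A$ and every $i\ge4$. So *every quasicompact open of $P_\infty$ has cohomological dimension at most $3$.*

### 3.3 A purely unstable example

We use the following theorem of McGibbon [13], which rests on Miller's proof of the Sullivan conjecture. *If $T$ is a connected infinite loop space with torsion fundamental group and $Y$ is a finite nilpotent complex, then the space of pointed maps from $T$ to the profinite completion of $Y$ is weakly contractible.*

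**3.7 Theorem.** *There is a tower $P_\bullet$ such that, for $X'=X(P_\bullet)$, the fully faithful functor $t^*\colon\mathrm{Sh}(X')\to\mathrm{Sh}^{\mathrm{post}}(X')$ is not an equivalence, but $t^*\otimes\mathcal E$ is an equivalence for every stable presentable ∞-category $\mathcal E$.*

*Proof.* Let $Y$ be the Moore space $S^4\cup_3e^5$, and let $\varphi$ be the inclusion of the bottom cell. The homotopy groups of $Y$ are finite, so $Y$ is its own profinite completion. By McGibbon's theorem, Proposition 3.6 applies with $R$ the sphere spectrum. Let $P_\bullet$ be the resulting tower.

By Proposition 3.6(3) and Corollary 2.10(2), the functor $t^*\otimes\mathbf{Sp}$ is an equivalence. For stable $\mathcal E$ we have $\mathcal E\simeq\mathbf{Sp}\otimes\mathcal E$, so $t^*\otimes\mathcal E$ is an equivalence as well.

By Corollary 2.10(1), it remains to find a nonterminal sheaf on $P_\infty$ with contractible stalks. The constant sheaf $\underline{S^4}$ on $P_\infty$ has global sections $\operatorname{colim}_n\mathrm{Map}(|P_n|,S^4)$. By Proposition 3.6(1), the section $u$ defined by $|P_0|\cong S^4$ is not homotopic to a constant section $u_0$. Let $T$ be the sheaf of paths from $u$ to $u_0$. Then $T$ has no global section. Its stalks are equivalent to $\Omega S^4$, so $\tau_{\le2}T$ is terminal.

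Put $\widehat T=\lim_n\tau_{\le n}T$. Lemma 1.3, with $d=3$ and $n=2$, shows that $\widehat T$ has a global section. By Corollary 1.4, the map $T\to\widehat T$ is an equivalence on stalks. Its fiber over that section has contractible stalks and no global section. ∎

### 3.4 An example detected by K-theory

We use the following computation of Anderson and Hodgkin [1]. *If $A$ is a finitely generated abelian group and $i\ge3$, then the reduced mod $p$ complex K-theory of $\mathrm K(A,i)$ vanishes for every prime $p$.*

**3.8 Theorem.** *There is a tower $P_\bullet$ such that, for $X''=X(P_\bullet)$, we have $\mathrm D(X'';R)\simeq\widehat{\mathrm D}(X'';R)$ for every ring $R$, but $\mathrm{Sh}(X'';\mathrm{ku})\to\mathrm{Sh}^{\mathrm{post}}(X'';\mathrm{ku})$ is not an equivalence.*

*Proof.* Let $Y$ be the base point component of $\Omega^\infty\Sigma^4(\mathrm{KU}/3)$. Let $\varphi\colon S^4\to Y$ represent $1\in\pi_0(\mathrm{KU}/3)$. If $M$ is a compact $3$-connective $\mathbf Z$-module, then $\Omega^\infty M$ is a finite product of spaces $\mathrm K(A,i)$ as above, so it is $Y$-acyclic. Apply Proposition 3.6 to the ring $\mathbf Z$.

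A sheaf of $R$-modules on $P_\infty$ with zero stalks is zero, because its underlying sheaf of $\mathbf Z$-modules is zero. The first claim now follows from Corollary 2.10(2).

Let $N$ be the constant sheaf of $\mathrm{ku}$-modules on $P_\infty$ with value $\Sigma^4(\mathrm{ku}/3)$, and put $\widehat N=\lim_n\tau_{\le n}N$. Applying Corollary 1.4 to the sheaves $\Omega^\infty\Sigma^kN$ shows that $N\to\widehat N$ is an equivalence on stalks. Lemma 1.3, with $d=n=3$, gives $\pi_0(\widehat N(P_\infty))=0$. On the other hand,
$$\pi_0(N(P_\infty))\cong\operatorname{colim}_n(\mathrm{ku}/3)^4(|P_n|).$$
The fundamental class of $S^4$ is nonzero in this group, since its image in $(\mathrm{KU}/3)^4(|P_n|)$ is nonzero for all $n$ by Proposition 3.6(1). So the fiber of $N\to\widehat N$ is nonzero and has zero stalks. Apply Corollary 2.10(2) once more. ∎

## 4 Postnikov completeness and dimension

In this section we prove Theorem 0.5. We treat hypersheaves in §4.1 and sheaves in §4.2. In §4.3 we deduce the consequences for descent. Paracompact spaces are assumed to be Hausdorff. We say that $X$ is *locally of finite cohomological dimension*, respectively *locally of finite covering dimension*, if every point has a closed paracompact neighborhood for which that dimension is finite.

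### 4.1 Hypersheaves

The first lemma is the mechanism behind the example of Hoyois and Lurie [10, §2.3] and that of Neeman [15].

**4.1 Lemma.** *Suppose that $\mathrm D(X;\mathbf Z)\to\widehat{\mathrm D}(X;\mathbf Z)$ is fully faithful. For $n\ge1$, let $B_n\subset X$ be closed, let $A_n$ be an abelian sheaf on $B_n$, and let $e_n\in\mathrm H^n(B_n;A_n)$. Then every point of $X$ has an open neighborhood $U$ such that $e_n|_{U\cap B_n}=0$ for all $n$.*

*Proof.* Write $i_n\colon B_n\to X$ for the inclusion, and put $M=\bigoplus_{n\ge1}\Sigma^ni_{n*}A_n$. The truncations of $M$ are its finite partial sums. By hypothesis, $M$ is their limit, so $M\simeq\prod_{n\ge1}\Sigma^ni_{n*}A_n$. Thus
$$\pi_0(M(U))\cong\prod_{n\ge1}\mathrm H^n(U\cap B_n;A_n).$$
The sheafification of this presheaf is the zeroth homotopy sheaf of $M$, which vanishes. So the section $(e_n)$ vanishes locally. ∎

Without first countability, we need classes that cannot vanish on all members of a small open cover. We get them from a sheaf-theoretic version of the Berstein–Švarc class; compare [6].

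**4.2 Lemma.** *Let $B$ be paracompact, and suppose that $\mathrm H^m(B;A)\ne0$ for some $m\ge1$ and some abelian sheaf $A$. Then there are a flat abelian sheaf $J$ and a class $\theta\in\mathrm H^1(B;J)$ such that $\theta^m\in\mathrm H^m(B;J^{\otimes m})$ is nonzero.*

*Proof.* Represent a nonzero class $e\in\mathrm H^m(B;A)$ by a Čech cocycle on an open cover $\{U_i\}$ [9, II.5.10]. Let $Q=\bigoplus_i\mathbf Z_{U_i}$ be the sum of the extensions by zero of the constant sheaves. Let $\theta$ classify the sequence
$$0\to J\to Q\to\mathbf Z\to0 .$$
All three sheaves have free stalks. The Čech resolution of $\mathbf Z$ has $Q^{\otimes(k+1)}$ in degree $k$, and our cocycle is a map $Q^{\otimes(m+1)}\to A$ that vanishes on boundaries.

The sheaves $Q\otimes J^{\otimes k}$ form a subcomplex of the Čech resolution. This subcomplex is the splice of the exact sequences
$$0\to J^{\otimes(k+1)}\to Q\otimes J^{\otimes k}\to J^{\otimes k}\to0 .$$
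It is therefore also a resolution of $\mathbf Z$, and the projection $Q\otimes J^{\otimes m}\to J^{\otimes m}$ represents $\pm\theta^m$. The restriction of our cocycle to the subcomplex factors through this projection. Hence $e$ is the image of $\theta^m$ under a map $J^{\otimes m}\to A$. ∎

**4.3 Lemma.** *If a space $X$ is locally of finite cohomological dimension, then $\mathrm{Sh}^{\mathrm{hyp}}(X)$ is Postnikov complete.*

*Proof.* Let $B$ be a closed paracompact neighborhood of $x$ with $\operatorname{cd}(B)\le d$. Pushforward along a closed embedding is exact, so closed subsets of $B$ also have cohomological dimension at most $d$.

Let $f\colon B\to[0,1]$ be continuous, and let $U=\{f>0\}$. The closed sets $C_i=\{f\ge1/i\}$ are interleaved with the open sets $\{f>1/i\}$, which exhaust $U$. Hence $\mathrm R\Gamma(U;A)\simeq\lim_i\mathrm R\Gamma(C_i;A)$, and the Milnor sequence gives $\operatorname{cd}(U)\le d+1$. By Urysohn's lemma, the sets $U$ of this form include a fundamental system of open neighborhoods of $x$ in $X$. Apply Corollary 1.4. ∎

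**4.4 Theorem.** *Let $X$ be locally compact Hausdorff or metrizable. The following are equivalent.*

1. *The ∞-topos $\mathrm{Sh}^{\mathrm{hyp}}(X)$ is Postnikov complete.*
2. *Postnikov towers converge in $\mathrm{Sh}^{\mathrm{hyp}}(X)$.*
3. *The functor $\mathrm D(X;\mathbf Z)\to\widehat{\mathrm D}(X;\mathbf Z)$ is fully faithful.*
4. *The space $X$ is locally of finite cohomological dimension.*

*Proof.* Clearly (1) implies (2). Recollection 1.2 shows that (2) implies (3), and Lemma 4.3 shows that (4) implies (1). Assume (3), and let $x\in X$. By dimension shifting, a space of infinite cohomological dimension has nonzero cohomology in every positive degree, for suitable coefficients.

Suppose that $X$ is metrizable, and let $B_n$ be the closed ball of radius $1/n$ around $x$. If no $B_n$ has finite cohomological dimension, choose nonzero classes $e_n\in\mathrm H^n(B_n;A_n)$. Every neighborhood of $x$ contains some $B_n$, which contradicts Lemma 4.1.

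Suppose that $X$ is locally compact Hausdorff, and that a compact neighborhood $B$ of $x$ has infinite cohomological dimension. By Lemma 4.2, there are classes $\theta_n\in\mathrm H^1(B;J_n)$ with $\theta_n^{n^2}\ne0$. Put
$$e_n=\theta_n^n\in\mathrm H^n(B;J_n^{\otimes n}).$$
By Lemma 4.1 and compactness, $B$ has a finite open cover $U_1,\dots,U_k$ such that every $e_n$ vanishes on every $U_j$. In particular, $e_k$ lifts to cohomology with supports in $B\smallsetminus U_j$ for each $j$. The cup product of these $k$ lifts has empty support. Therefore $\theta_k^{k^2}=e_k^k=0$, a contradiction. ∎

### 4.2 Sheaves

**4.5 Theorem.** *Let $X$ be locally compact Hausdorff or metrizable. The following are equivalent.*

1. *The ∞-topos $\mathrm{Sh}(X)$ is Postnikov complete.*
2. *Postnikov towers converge in $\mathrm{Sh}(X)$.*
3. *The space $X$ is locally of finite covering dimension.*

*Proof.* Clearly (1) implies (2).

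Assume (3), and let $B$ be a closed paracompact neighborhood with $\dim B\le d$. The open $F_\sigma$-subsets of $B$ form a basis closed under finite intersections. They are paracompact of covering dimension at most $d$, so they have homotopy dimension at most $d$ [HTT, Theorem 7.2.3.6]. Hence $\operatorname{cd}(B)\le d$, and $\mathrm{Sh}(B)$ is hypercomplete [HTT, Corollary 7.2.1.12]. The interiors of such sets $B$ cover $X$, so $\mathrm{Sh}(X)$ is hypercomplete. Now Lemma 4.3 gives (1).

Assume (2). Then $\mathrm{Sh}(X)$ is hypercomplete. By Theorem 4.4, each point has a closed paracompact neighborhood $B$ with $\operatorname{cd}(B)\le d$ for some $d\ge2$. Pushforward from $B$ to $X$ is fully faithful and preserves stalkwise equivalences, so $\mathrm{Sh}(B)$ is hypercomplete. By Lemma 4.3, it is Postnikov complete. Lemma 1.3 then shows that every $d$-connective sheaf on $B$ has a global section.

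We claim that $\dim B\le d$. By Alexandroff's characterization of covering dimension [8, Theorem 3.2.10], it suffices to extend every continuous map $g\colon C\to S^d$ from a closed subset $i\colon C\hookrightarrow B$ to all of $B$.

On a paracompact space, homotopy classes of sections of the constant sheaf $\underline{S^d}$ are naturally the homotopy classes of maps to $S^d$ [HTT, Theorem 7.1.0.1]. Thus $g$ defines a section of $i_*i^*\underline{S^d}$. The fiber of $\underline{S^d}\to i_*i^*\underline{S^d}$ over this section has contractible stalks on $C$, and stalks $S^d$ elsewhere. It is $d$-connective, so it has a global section. Hence $g$ is homotopic to a map that extends to $B$. By Borsuk's homotopy extension theorem, $g$ itself extends. ∎

### 4.3 Consequences for descent

We use two results of Haine. First, for every compactly assembled ∞-category $\mathcal E$, the functor $\mathrm{Sh}^{\mathrm{post}}(-)\otimes\mathcal E$ satisfies descent for surjections of compact Hausdorff spaces [10, Theorem 0.5]. Second, for $X$ locally compact Hausdorff, the comparison functor $\mathrm{Sh}^{\mathrm{post}}(X)\to\mathrm{Sh}^{\mathrm{hyp}}(\mathbf{Comp})_{/X}$, whose target is Postnikov complete, is fully faithful [10, Proposition 0.8 and §4.3].

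**4.6 Corollary.** *Let $X$ be locally compact Hausdorff. The comparison functor to $\mathrm{Sh}^{\mathrm{hyp}}(\mathbf{Comp})_{/X}$ is fully faithful on $\mathrm{Sh}(X)$ if and only if $X$ is locally of finite covering dimension. It is fully faithful on $\mathrm{Sh}^{\mathrm{hyp}}(X)$ if and only if $X$ is locally of finite cohomological dimension.*

*Proof.* In both cases, the functor is $t^*$ followed by Haine's fully faithful functor. So it is fully faithful exactly when $t^*$ is. Apply Theorems 4.4 and 4.5. ∎

**4.7 Corollary.** *A compact Hausdorff space $K$ has finite covering dimension if and only if, for every surjection $L\to K$ in $\mathbf{Comp}$ with Čech nerve $L_\bullet$, the functor*
$$\mathrm{Sh}(K)\to\lim_{[m]\in\Delta}\mathrm{Sh}(L_m)$$
*is an equivalence.*

*Proof.* Suppose that descent holds, and choose $L$ profinite. Each $L_m$ is profinite, so $\mathrm{Sh}(L_m)$ is Postnikov complete. By Haine's descent theorem, the displayed functor is then $t^*$. Theorem 4.5 and compactness show that $K$ has finite covering dimension.

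Conversely, suppose that $\dim K<\infty$, and let $L\to K$ be any surjection. Choose a surjection $S\to L$ with $S$ profinite, and let $S_\bullet$ be the Čech nerve of $S\to K$. The ∞-topoi $\mathrm{Sh}(K)$ and $\mathrm{Sh}(S_n)$ are Postnikov complete.

Let $T\to K$ be a map in $\mathbf{Comp}$. The ∞-category $\mathrm{Sh}(T)$ is compactly assembled [SAG, §§21.1.6–21.1.7]. Moreover, $\mathrm{Sh}(-)\otimes\mathrm{Sh}(T)\simeq\mathrm{Sh}(-\times T)$ [HTT, Proposition 7.3.1.11; HA, Example 4.8.1.19]. Haine's theorem with $\mathcal E=\mathrm{Sh}(T)$ therefore gives
$$\mathrm{Sh}(K\times T)\simeq\lim_n\mathrm{Sh}(S_n\times T).$$

Embed $T$ in $K\times T$ as the graph, and let $U$ be its open complement. Sheaves on $T$ are the sheaves $F$ on $K\times T$ for which $F\times U\to U$ is an equivalence [HTT, §7.3.2]. This condition is preserved and detected by pullback to $S\times T$. Hence the displayed equivalence restricts to
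$$\mathrm{Sh}(T)\simeq\lim_n\mathrm{Sh}(S_n\times_KT).$$

Apply this with $T=L_m$. Each projection $S_n\times_KL\to S_n$ has a section, so its Čech nerve is split. Therefore
$$\lim_m\mathrm{Sh}(L_m)\simeq\lim_{m,n}\mathrm{Sh}(S_n\times_KL_m)\simeq\lim_n\mathrm{Sh}(S_n)\simeq\mathrm{Sh}(K).\qquad∎$$

**4.8 Remark.** Theorem 4.5 does not extend to all paracompact spaces, since sheaves on any CW complex are Postnikov complete [10, Example 1.29]. We do not know whether convergence implies completeness for sheaves on every paracompact space.
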